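# Hypergeometric mixed-type forms from one partial-fraction lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mañas (2026) found explicit formulas for the mixed-type multiple orthogonal forms of two hypergeometric systems, Jacobi and Laguerre I. We give one short proof of both results under the original hypotheses. It rests on the observation that truncating the polynomial components of a form amounts to taking principal parts of its normalized Mellin transform. This replaces the determinant evaluation and both telescoping constructions of the original proof. It also gives a closed formula for every component, including those previously specified by a linear system.

## 1. Introduction

### Previous results

Mixed-type multiple orthogonality, in the sense of Daems and Kuijlaars [DK], pairs polynomial combinations of two vectors of weights. The main result of Mañas [M] concerns $p$ powers paired with $q$ weights whose Mellin transforms are quotients of gamma functions. It consists of Theorem 3.10 ("Explicit mixed Jacobi forms") and Theorem 4.8 ("Explicit mixed Laguerre I forms") of that paper.

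The weights, and their treatment by the Mellin transform for $p=1$, are due to Wolfs [W1]; see also [W2]. The case where both vectors consist of powers is in [BDFM]. The only proof of the full result known to me is the one in [M], to which the sequel [M2] refers.

Once the Mellin transform is used, orthogonality is easy. The work lies in recovering the polynomial components of a form from its transform. In [M] this takes three arguments.

1. Existence and uniqueness in the Laguerre case come from evaluating a determinant, one row at a time (Proposition 4.5).
2. The Jacobi components are written down and then verified by a transition identity and a telescoping sum (Theorem 3.10, Step 3). For $p=1$, Wolfs had derived them by solving a recurrence for Hermite–Padé remainders [W1, §2.2].
3. The Laguerre components need a second telescoping. It has polynomial remainders, which must be shown to fit the degree bounds (Theorem 4.8, Step 6).

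### What is new

Lemma 2 below replaces all three arguments. It inverts the map from components to Mellin transforms explicitly, and its proof only locates poles. The Jacobi system is the case $s=0$ of the same proof. The component formulas are derived rather than verified, with no determinant, induction or recurrence.

The lemma also yields Theorem 3: for generic parameters, each component is a sum of $q$ products of two hypergeometric series. In [M] the number of hypergeometric terms grows with the degree, and for $r,s>0$ the last $s$ components are left as the solution of a linear system.

The remaining steps are a degree count, a residue argument for the form on the powers, and Mellin inversion. They follow [W1, M] and are proved here in full. No result of those papers is assumed. The moment determinants, recurrences and bidiagonal factorizations in [M] are separate statements and are not discussed.

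The lemma was suggested by Hermite's remainder formula for interpolation with prescribed poles [Wa, Ch. VIII]. For related explicit constructions in Hermite–Padé approximation, see [N, I]. Sums of products like those in Theorem 3 occur in the duality relations of [BJ, FKY].

## 2. The theorem

A scalar is added to a vector entrywise. We write
$$\Gamma(\mathbf c)=\prod_i\Gamma(c_i),\qquad (\mathbf c)_k=\prod_i(c_i)_k,\qquad (\mathbf c)_{\boldsymbol\mu}=\prod_i(c_i)_{\mu_i}.$$
The vector $\mathbf c^{*i}$ is $\mathbf c$ with its $i$th entry deleted, and $\mathbf e_h$ is a coordinate vector. A rational function $f$ has polynomial part $[f]_+$, and is *proper* if $[f]_+=0$. In a hypergeometric series, identical upper and lower parameters are cancelled, and a terminating series stops at its stated degree.

**Weights.** Let $p\ge1$ and $q=r+s\ge1$, with $r,s\ge0$. Let $\mathbf a\in\mathbb R^q$, $\mathbf b\in\mathbb R^r$ and $\boldsymbol\beta\in\mathbb R^p$ satisfy
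$$a_\rho>-1,\qquad b_h>a_h,\qquad \beta_i+a_\rho>-1$$
for all $\rho\le q$, $h\le r$ and $i\le p$. Put $\Delta=(0,1)$ if $s=0$ (Jacobi), and $\Delta=(0,\infty)$ if $s\ge1$ (Laguerre I).

Let $w_0(x;\mathbf a,\mathbf b)$ be the Mellin convolution of the $r$ beta densities $x^{a_h}(1-x)^{b_h-a_h-1}/\Gamma(b_h-a_h)$ on $(0,1)$ and the $s$ gamma densities $x^{a_\rho}e^{-x}$, $\rho>r$. The weights are
$$U_h=w_0(\,\cdot\,;\mathbf a,\mathbf b+\mathbf e_h)\quad(1\le h\le r),\qquad U_{r+\ell}=(-x\partial_x)^{\ell-1}w_0(\,\cdot\,;\mathbf a,\mathbf b)\quad(1\le\ell\le s).$$
They are continuous on $\Delta$. Their Mellin transforms converge absolutely for $\operatorname{Re}z>-\min_\rho a_\rho$, and
$$\widehat U_j(z):=\int_\Delta x^{z-1}U_j(x)\,dx=G(z)\phi_j(z),\tag{1}$$
where
$$G(z)=\frac{\Gamma(z+\mathbf a)}{\Gamma(z+\mathbf b)},\qquad \phi_h(z)=\frac1{z+b_h},\qquad \phi_{r+\ell}(z)=z^{\ell-1}.$$
For $w_0$ and $U_h$ this is the convolution theorem. For $U_{r+\ell}$, differentiate the inversion integral of $w_0$, using that $G$ decays exponentially on vertical lines when $s\ge1$. We use nothing else about the weights.

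**Indices.** An index $\boldsymbol\lambda=(\mathbf n,\boldsymbol\eta)\in\mathbb N_0^r\times\mathbb N_0^s$ is *admissible* if its entries differ by at most one and $\eta_1\ge\dots\ge\eta_s$. Fix such an index and put $N=|\boldsymbol\lambda|$. The hypothesis $c_{\boldsymbol\lambda}\ne0$ of [M], written out, is
$$b_h\ne b_j\ \text{ if } h\ne j \text{ and } n_h,n_j\ge1;\qquad a_\rho-b_h\notin\{1,\dots,n_h-1\}\ \text{ for all }\rho,h.\tag{C}$$

For $\mathbf m\in\mathbb N_0^p$ put
$$P(z)=(\boldsymbol\beta+1-z)_{\mathbf m},\qquad W(z)=\frac{\Gamma(z+\mathbf a)}{\Gamma(z+\mathbf b+\mathbf n)}=\frac{G(z)}{(z+\mathbf b)_{\mathbf n}}.$$
The zeros $\beta_i+k+1$ $(0\le k<m_i)$ of $P$ are called the *nodes*.

**Forms.** An *A-form* is a sum $\mathcal A=\sum_iA^{(i)}(x)x^{\beta_i}$, with polynomials of degree $\deg A^{(i)}<m_i$, such that
$$\int_\Delta \mathcal A(x)\,x^kU_j(x)\,dx=0\qquad(0\le k<\lambda_j,\ 1\le j\le q).$$
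A *B-form* is a sum $\mathcal B=\sum_jB^{(j)}(x)U_j(x)$, with $\deg B^{(j)}<\lambda_j$, such that
$$\int_\Delta\mathcal B(x)\,x^{\beta_i+k}\,dx=0\qquad(0\le k<m_i,\ 1\le i\le p).$$
The last condition says that $\widehat{\mathcal B}$ vanishes at the nodes.

**Theorem 1** (Mañas).

**(A)** Let $|\mathbf m|=N+1$ and let the nodes be distinct. Let $\Sigma$ enclose the zeros of $(\boldsymbol\beta-t)_{\mathbf m}$ and no other pole of the integrand below. Then
$$\mathcal A(x)=\frac1{2\pi \mathrm i}\oint_\Sigma\frac{\Gamma(t+1+\mathbf b+\mathbf n)}{\Gamma(t+1+\mathbf a)}\,\frac{x^t\,dt}{(\boldsymbol\beta-t)_{\mathbf m}}\tag{2}$$
is an A-form. For $m_i\ge1$ its components are
$$
\begin{aligned}
A^{(i)}(x)={}&-\frac{\Gamma(\beta_i+1+\mathbf b+\mathbf n)}{(m_i-1)!\,\Gamma(\beta_i+1+\mathbf a)\,(\boldsymbol\beta^{*i}-\beta_i)_{\mathbf m^{*i}}}\\
&\times{}_{p+r}F_{p+q-1}\!\left(\begin{matrix}1-m_i,\ \beta_i+1+\mathbf b+\mathbf n,\ \beta_i+1-\boldsymbol\beta^{*i}-\mathbf m^{*i}\\ \beta_i+1+\mathbf a,\ \beta_i+1-\boldsymbol\beta^{*i}\end{matrix};x\right).
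\end{aligned}\tag{3}
$$
If (C) holds, every A-form is a multiple of $\mathcal A$.

In the remaining parts, let $|\mathbf m|=N-1$ and assume (C).

**(B1)** There are unique polynomials $B^{(j)}$, with $\deg B^{(j)}<\lambda_j$, such that $\mathcal B=\sum_jB^{(j)}U_j$ satisfies
$$\widehat{\mathcal B}(z)=W(z)P(z).$$
This $\mathcal B$ is a B-form. If the nodes are distinct, every B-form is a multiple of it.

**(B2)** Suppose that the points $t_{J,K}=-b_J-K$ $(J\le r,\ 0\le K<n_J)$ are distinct, and that the denominators in the following formulas are nonzero. For $0\le k<\eta_\ell$ put
$$E_{\ell,k}(z)=\frac{(z+\mathbf a)_k}{(z+\mathbf b)_k}(z+k)_{\ell-1}.$$
There are unique numbers $d_{\ell,k}$ with $[P/(z+\mathbf b)_{\mathbf n}]_+=\sum_{\ell,k} d_{\ell,k}[E_{\ell,k}]_+$. Writing $t=t_{J,K}$, define
$$\omega_{J,K}=\frac{(-1)^K}{K!}\left(\frac{P(t)}{(n_J-1-K)!\,(t+\mathbf b^{*J})_{\mathbf n^{*J}}}-\sum_{\ell=1}^s\sum_{k=K+1}^{\eta_\ell-1}\frac{d_{\ell,k}\,(t+k)_{\ell-1}(t+\mathbf a)_k}{(k-1-K)!\,(t+\mathbf b^{*J})_k}\right).\tag{4}$$
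Put $\gamma_h=(\mathbf a-b_h)_1/(\mathbf b^{*h}-b_h)_1$. Set $\mathscr R_{h;J,0}=0$ if $h\ne J$, and in all other cases
$$\mathscr R_{h;J,K}(x)=\gamma_h\frac{(t+\mathbf b^{*h})_1}{(t+\mathbf a)_1}\;{}_{r+1}F_q\!\left(\begin{matrix}1,\ t+1+\mathbf b-\mathbf e_h\\ t+1+\mathbf a\end{matrix};x\right).\tag{5}$$
This series terminates, with degree $K-1+\delta_{hJ}$. For $h\le r$ with $n_h\ge1$,
$$B^{(h)}=\sum_{J=1}^r\sum_{K=0}^{n_J-1}\omega_{J,K}\,\mathscr R_{h;J,K}.\tag{6}$$

**(B3)** For $x\in\Delta$, the form $\mathcal B$ is the Meijer function
$$\mathcal B(x)=G^{q,p}_{p+r,\,p+q}\!\left(x\,\middle|\,\begin{matrix}-\boldsymbol\beta-\mathbf m,\ \mathbf b+\mathbf n\\ \mathbf a,\ -\boldsymbol\beta\end{matrix}\right).\tag{7}$$
If $a_\rho-a_\sigma\notin\mathbb Z$ for $\rho\ne\sigma$, then $\mathcal B=\sum_{\rho=1}^q\mathcal B_\rho$, where
$$
\begin{aligned}
\mathcal B_\rho(x)={}&\frac{\Gamma(\mathbf a^{*\rho}-a_\rho)\,(\boldsymbol\beta+a_\rho+1)_{\mathbf m}}{\Gamma(\mathbf b+\mathbf n-a_\rho)}\,x^{a_\rho}\\
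&\times{}_{p+r}F_{p+q-1}\!\left(\begin{matrix}a_\rho+1-\mathbf b-\mathbf n,\ \boldsymbol\beta+\mathbf m+a_\rho+1\\ a_\rho+1-\mathbf a^{*\rho},\ \boldsymbol\beta+a_\rho+1\end{matrix};(-1)^sx\right).
\end{aligned}\tag{8}
$$
For other $\mathbf a$ this expansion holds as a limit, or equivalently with higher-order residues.

**Correspondence with [M].** For $s\ge1$ this contains Theorem 4.8, whose hypothesis $\beta_i-\beta_j\notin\mathbb Z$ makes the nodes distinct.

For $s=0$ it contains Theorem 3.10. There $(\boldsymbol\alpha,\mathbf n,\mathbf m)$ stands for our $(\boldsymbol\beta,\mathbf m,\mathbf n)$, and $\mathcal B$ has the opposite sign. The double sum in (4) is empty. The identity $(c)_k=(-1)^k(1-c-k)_k$ matches (2) and (3) with the expressions in [M].

The hypotheses of Theorem 3.10(ii) imply (C). Distinctness of the $t_{J,K}$ gives its first half, and nonvanishing of the denominators $(t_{J,K}+\mathbf a)_1$ gives its second half.

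## 3. The lemma

Put
$$R(z)=\frac{(z+\mathbf a)_1}{(z+\mathbf b)_1},\qquad g_k(z)=\frac{G(z+k)}{G(z)}=\frac{(z+\mathbf a)_k}{(z+\mathbf b)_k},$$
so that $g_{k+1}(z)=R(z+k)g_k(z)$. Consider any combination
$$F=\sum_j\sum_{k<\lambda_j}c_{j,k}\,x^kU_j.$$
By (1), $\widehat F=Gf$, where
$$f=\sum_{k\ge0}g_kL_k,\qquad L_k(z)=\sum_{j:\ \lambda_j>k}c_{j,k}\,\phi_j(z+k).\tag{9}$$
We call $f$ the *symbol* of the coefficients $(c_{j,k})$.

Every symbol lies in the $N$-dimensional space
$$V=\{Q(z)/(z+\mathbf b)_{\mathbf n}:\ Q\text{ a polynomial},\ \deg Q<N\}.$$
Indeed, if $k<\lambda_j$, then every entry of $\boldsymbol\lambda$ is at least $k$. So the denominator of $g_k(z)\phi_j(z+k)$ divides $(z+\mathbf b)_{\mathbf n}$. Its degree at infinity is $sk-1$ if $j\le r$, and $sk+\ell-1$ if $j=r+\ell$. This is less than $|\boldsymbol\eta|$, because all entries of $\boldsymbol\eta$ are at least $k$, and in the second case $\eta_1,\dots,\eta_\ell\ge k+1$.

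Let $Z_k=\{-a_\rho-v:\ 1\le\rho\le q,\ 0\le v<k\}$ be the set of zeros of $(z+\mathbf a)_k$. For a rational function $f$, define
$$T_kf=\frac f{g_k}-\Big(\text{the sum of the principal parts of }\frac f{g_k}\text{ at the points of }Z_k\Big).$$

**Lemma 2.** Assume (C). Every $f\in V$ is the symbol of exactly one family $(c_{j,k})$, and this family is given by
$$L_k=T_kf-R(z+k)\,T_{k+1}f.\tag{10}$$
Here $c_{h,k}$, for $h\le r$ and $k<n_h$, is the residue of $L_k$ at $-b_h-k$.

*Proof.* Let $f$ be a symbol, and divide (9) by $g_k$. A term with $\nu<k$ becomes
$$\frac{g_\nu L_\nu}{g_k}=\frac{(z+\nu+\mathbf b)_{k-\nu}\,L_\nu(z)}{(z+\nu+\mathbf a)_{k-\nu}}.$$
The numerator is a polynomial, so all poles lie in $Z_k$. The term is proper, because $L_\nu=O(z^{s-1})$ and $g_\nu/g_k=O(z^{-s})$.

A term with $\nu\ge k$ becomes
$$\frac{g_\nu L_\nu}{g_k}=\frac{(z+k+\mathbf a)_{\nu-k}}{(z+k+\mathbf b)_{\nu-k}}\,L_\nu(z).$$
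If it is nonzero, then $\nu\le n_h$ for every $h$, and its poles are among the points $-b_h-u$ with $k\le u<n_h$. None of these lies in $Z_k$. For if $b_h+u=a_\rho+v$ with $0\le v<k$, then $a_\rho-b_h=u-v\in\{1,\dots,n_h-1\}$, contrary to (C).

Removing the principal parts at $Z_k$ therefore removes exactly the terms with $\nu<k$:
$$T_kf=\sum_{\nu\ge k}\frac{g_\nu L_\nu}{g_k}.$$
Since $R(z+k)/g_{k+1}=1/g_k$, this gives (10).

By the first half of (C), the expression for $L_k$ in (9) is a partial fraction decomposition with distinct poles. So $L_k$ determines the $c_{j,k}$, and $c_{h,k}$ is the stated residue. Hence the linear map from coefficients to symbols is injective. Both spaces have dimension $N$, so it is onto $V$. ∎

In particular, every combination $F$ has $\widehat F=WQ$ with $\deg Q<N$. Under (C), each such polynomial $Q$ arises from exactly one family of coefficients.

## 4. Proof of Theorem 1

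At a node $\xi$ we have $\xi+a_\rho>0$ and $\xi+b_h>0$. So (1) applies at $\xi$, and $0<W(\xi)<\infty$.

### Proof of (A)

The integrand in (2) is $x^t/\big(W(t+1)P(t+1)\big)$. Hence $\mathcal A=\sum_\xi A_\xi x^{\xi-1}$, summed over the nodes, with $A_\xi=1/\big(W(\xi)P'(\xi)\big)$. If $\widehat F=WQ$ with $\deg Q<N$, then
$$\int_\Delta\mathcal AF\,dx=\sum_\xi A_\xi W(\xi)Q(\xi)=\sum_\xi\frac{Q(\xi)}{P'(\xi)}=0,$$
because the last sum is the sum of all residues of $Q/P=O(z^{-2})$. So $\mathcal A$ is an A-form.

Under (C), every $Q$ of degree less than $N$ occurs. The vectors $(W(\xi)Q(\xi))_\xi$ then fill a hyperplane of $\mathbb C^{N+1}$, so orthogonality determines $(A_\xi)$ up to a scalar.

At $\xi=\beta_i+k+1$,
$$P'(\xi)=(-1)^{k+1}k!\,(m_i-1-k)!\,(\boldsymbol\beta^{*i}-\beta_i-k)_{\mathbf m^{*i}}.$$
So $A_\xi$ is the coefficient of $x^k$ in (3), by the identities
$$\Gamma(c+k)=(c)_k\Gamma(c),\qquad \frac{(m-1)!}{(m-1-k)!}=(-1)^k(1-m)_k,\qquad \frac{(c)_m}{(c-k)_m}=\frac{(1-c-m)_k}{(1-c)_k}.$$

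### Proof of (B1)

Lemma 2, applied to $f=P/(z+\mathbf b)_{\mathbf n}\in V$, gives existence and uniqueness. A combination with transform $WQ$ is a B-form exactly when $Q$ vanishes at the nodes. This holds for $Q=P$. If the $N-1$ nodes are distinct, it holds only for multiples of $P$.

### Proof of (B2)

We first apply (10) to $f_t=1/(z-t)\in V$, where $t=t_{J,K}$. The function
$$\frac{f_t}{g_k}=\frac{(z+\mathbf b)_k}{(z-t)(z+\mathbf a)_k}$$
is proper. If $k>K$, the factor $z-t$ cancels, so $T_kf_t=0$. If $k\le K$, then $t\notin Z_k$ by (C), so
$$T_kf_t=\frac{y_k}{z-t},\qquad y_k=\frac{(t+\mathbf b)_k}{(t+\mathbf a)_k}.$$
Thus (10) reads
$$L_k=\frac{y_k-y_{k+1}R(z+k)}{z-t}\quad(k<K),\qquad L_K=\frac{y_K}{z-t},\qquad L_k=0\quad(k>K).$$

Let $k<K$. Then $k<n_h$ for every $h$, and $-b_h-k=t_{h,k}\ne t$. Since $R$ has residue $\gamma_h$ at $-b_h$, the residue of $L_k$ at $t_{h,k}$ is
$$c_{h,k}=\frac{\gamma_h\,y_{k+1}}{t+b_h+k}=\gamma_h\frac{(t+\mathbf b^{*h})_{k+1}\,(t+b_h)_k}{(t+\mathbf a)_{k+1}}.\tag{11}$$
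For $k=K$ only $h=J$ contributes, with $c_{J,K}=y_K$. The last expression in (11) gives this value too, since $\gamma_J(t+K+\mathbf b^{*J})_1=(t+K+\mathbf a)_1$.

That last expression is the coefficient of $x^k$ in (5). The series in (5) has the upper parameter $1-K-\delta_{hJ}$, so it stops at degree $K-1+\delta_{hJ}$. It does not stop earlier: up to that degree, each factor of $(t+1+\mathbf b-\mathbf e_h)_k$ is either $t-t_{u,v}$ with $v<K$, or $b_u-b_J$ with $u\ne J$. Hence $\mathscr R_{h;J,K}$ is the $h$th component of the combination with symbol $f_t$.

Now let $f=P/(z+\mathbf b)_{\mathbf n}$. Each $E_{\ell,k}$ is the symbol of a combination of $x^kU_{r+1},\dots,x^kU_{r+\ell}$. These terms are allowed because $\eta_1\ge\dots\ge\eta_\ell>k$, and they contribute nothing to the first $r$ components.

The polynomials $[E_{\ell,k}]_+$ have the $|\boldsymbol\eta|$ distinct degrees $sk+\ell-1<|\boldsymbol\eta|$. So they form a basis of the polynomials of degree less than $|\boldsymbol\eta|$, and the $d_{\ell,k}$ exist and are unique.

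The function $f-\sum d_{\ell,k}E_{\ell,k}$ is proper and lies in $V$. Its poles are therefore simple and lie among the $t_{J,K}$. Its residue at $t=t_{J,K}$ is (4), because for $K<\mu_J$ the derivative of $(z+\mathbf b)_{\boldsymbol\mu}$ at $t$ is
$$(-1)^KK!\,(\mu_J-1-K)!\,(t+\mathbf b^{*J})_{\boldsymbol\mu^{*J}}.$$
Therefore
$$f=\sum_{\ell,k} d_{\ell,k}E_{\ell,k}+\sum_{J,K}\omega_{J,K}\,f_{t_{J,K}}.$$
Taking $h$th components gives (6).

### Proof of (B3)

Put $\Phi=WP$, and let $|\operatorname{Im}z|\to\infty$ in a vertical strip. By Stirling's formula, $\Phi$ decays exponentially if $s\ge1$. If $s=0$, then $\Phi=O(|z|^{-1-\varepsilon})$ with $\varepsilon=\sum_h(b_h-a_h)>0$. Both estimates are locally uniform in $\mathbf a$.

Choose $z_0$ with $-\min_\rho a_\rho<z_0<1+\min_i\beta_i$, such that no point of $z_0+\mathbb Z$ is a zero or pole of $\Phi$. Mellin inversion gives
$$\mathcal B(x)=\frac1{2\pi \mathrm i}\int_{\operatorname{Re}z=z_0}\Phi(z)\,x^{-z}\,dz.\tag{12}$$
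We have $P(z)=\Gamma(\boldsymbol\beta+\mathbf m+1-z)/\Gamma(\boldsymbol\beta+1-z)$, and the line separates the poles of $\Gamma(z+\mathbf a)$ from those of $\Gamma(\boldsymbol\beta+\mathbf m+1-z)$. So (12) is the integral defining (7).

For $M\in\mathbb N_0$, let $I_M$ be the integral of $|\Phi|$ over the line $\operatorname{Re}z=z_0-M$. The quotient $\Phi(z-1)/\Phi(z)$ is rational and asymptotic to $z^{-s}$, so
$$I_{M+1}\le(1+o(1))\,M^{-s}I_M.$$
Hence $x^MI_M\to0$ for $x\in\Delta$. Moving the line to the left shows, for all $\mathbf a$, that $\mathcal B(x)$ is the sum of the residues of $\Phi(z)x^{-z}$.

If no two $a_\rho$ differ by an integer, the poles are at most simple. The residue at $-a_\rho-k$ is
$$\frac{(-1)^k}{k!}\,\frac{\Gamma(\mathbf a^{*\rho}-a_\rho-k)}{\Gamma(\mathbf b+\mathbf n-a_\rho-k)}\,(\boldsymbol\beta+a_\rho+1+k)_{\mathbf m}\,x^{a_\rho+k}.$$
Apply
$$\frac1{\Gamma(c-k)}=\frac{(-1)^k(1-c)_k}{\Gamma(c)},\qquad (c+k)_m=\frac{(c)_m(c+m)_k}{(c)_k}.$$
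The signs combine to $(-1)^{(q-r)k}=(-1)^{sk}$, and the residue becomes the $k$th term of (8). Each series converges absolutely on $\Delta$ by the ratio test.

Finally, the integral (12) is continuous in $\mathbf a$ by dominated convergence. This gives the limit statement and completes the proof of Theorem 1. ∎

**Remark.** The function $W$ is the Mellin transform of $w_0(\,\cdot\,;\mathbf a,\mathbf b+\mathbf n)$. The estimates above allow its inversion integral to be differentiated $N-1$ times. So (12) also gives the Rodrigues formulas of [M, §5], with no analysis of endpoints:
$$\mathcal B=(\boldsymbol\beta+1+x\partial_x)_{\mathbf m}\,w_0(\,\cdot\,;\mathbf a,\mathbf b+\mathbf n).$$

## 5. A closed formula for all components

This section is not needed for Theorem 1. Suppose that the $b_h$ are distinct, and put
$$\psi_h(t)=-\frac{\gamma_h}{t+b_h}\quad(h\le r),\qquad \psi_{r+\ell}(t)=[t^{-\ell}R(t)]_+\quad(\ell\le s).$$
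Taking the divided difference of each term in $R=[R]_++\sum_h\gamma_h/(z+b_h)$ gives
$$\frac{R(z)-R(t)}{z-t}=\sum_{j=1}^q\phi_j(z)\psi_j(t).\tag{13}$$

**Theorem 3.** In the setting of (B1), suppose that the $b_h$ are distinct and that $a_\rho\ne b_h$ for all $\rho,h$. Then for $1\le j\le q$ and all $k\ge0$, the coefficient of $x^k$ in $B^{(j)}$ is
$$\sum_{\tau\in Z_{k+1}}\operatorname*{Res}_{t=\tau}\frac{W(t)P(t)\,\psi_j(t+k)}{G(t+k+1)}.\tag{14}$$
Suppose further that $a_\rho-a_\sigma\notin\mathbb Z$ for $\rho\ne\sigma$, and $a_\rho-b_h\notin\mathbb N_0$ for all $\rho,h$. Then, with $\mathcal B_\rho$ as in (8) and $x\in\Delta$,
$$B^{(j)}(x)=\sum_{\rho=1}^q\mathcal B_\rho(x)\,Y_{j,\rho}(x),\qquad Y_{j,\rho}(x)=\sum_{v\ge0}\frac{\psi_j(v-a_\rho)}{G(v+1-a_\rho)}\,x^{v-a_\rho}.\tag{15}$$

*Proof.* Let $f=WP/G$, and let $S_k=f/g_k-T_kf$ be the sum of the principal parts of $f/g_k$ at $Z_k$. Then (10) reads
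$$L_k=R(z+k)S_{k+1}-S_k.$$

By the proof of Lemma 2, the poles of $f/g_k$ outside $Z_k$ have the form $-b_h-u$ with $k\le u<n_h$. None equals $-a_\rho-k$, since now $a_\rho-b_h\notin\{0,\dots,n_h-1\}$. So $S_k$ is also the sum of the principal parts of $f/g_k$ at $Z_{k+1}$.

The principal part of a rational function $\varphi$ at $\tau$ is $\operatorname{Res}_{t=\tau}\varphi(t)/(z-t)$. Therefore
$$L_k(z)=\sum_{\tau\in Z_{k+1}}\operatorname*{Res}_{t=\tau}\ \frac{f(t)}{g_{k+1}(t)}\cdot\frac{R(z+k)-R(t+k)}{z-t}.$$
Insert (13) and compare coefficients of the linearly independent functions $\phi_j(z+k)$. This gives (14).

Under the further hypotheses, consider $\tau=-a_\rho-u$ with $0\le u\le k$. There $WP$ has at most a simple pole, and its residue is the coefficient of $x^{a_\rho+u}$ in $\mathcal B_\rho$. The factor $\psi_j(t+k)/G(t+k+1)$ is regular at $\tau$, and its value is the coefficient of $x^{k-u-a_\rho}$ in $Y_{j,\rho}$. So (14) is the coefficient of $x^k$ in the sum of Cauchy products (15). The series converge absolutely on $\Delta$ by the ratio test. ∎

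Each $Y_{j,\rho}$ is a hypergeometric series that does not depend on $\boldsymbol\lambda$, $\mathbf m$ or $\boldsymbol\beta$. For example, if $h\le r$,
$$Y_{h,\rho}(x)=-\gamma_h\frac{\Gamma(\mathbf b+1-\mathbf e_h-a_\rho)}{\Gamma(\mathbf a^{*\rho}+1-a_\rho)}\,x^{-a_\rho}\,{}_rF_{q-1}\!\left(\begin{matrix}\mathbf b+1-\mathbf e_h-a_\rho\\ \mathbf a^{*\rho}+1-a_\rho\end{matrix};x\right).$$
When $q=1$ we have $Y_{1,1}=1/U_1$, and (15) reduces to division by the weight.
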